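# Orthogonality preservers on arbitrary JB\*-triples: structure and automatic continuity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cabezas and Peralta showed that the discontinuities of a linear orthogonality preserver between commutative JB\*-triples are confined to finitely many orbits, and that bijective preservers are continuous. We remove commutativity from both domain and range. Every linear orthogonality preserver between JB\*-triples is bounded on a dense subspace of a closed ideal whose quotient is a finite sum of Hilbert spaces. All injective preservers with closed range on a JB\*-triple are continuous if and only if the triple has no infinite-dimensional Hilbert space as a direct summand. In particular, every orthogonality preserving linear bijection between C\*-algebras is continuous, and every complete M-norm on a C\*-algebra is equivalent to the C\*-norm.

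## 1. Introduction

Elements $a,b$ of a JB\*-triple $E$ are *orthogonal*, written $a\perp b$, if $\{a,b,x\}=0$ for all $x\in E$. In a C\*-algebra this means $ab^*=b^*a=0$. An *orthogonality preserver* is a complex-linear map $T$, not assumed continuous, such that $a\perp b$ implies $Ta\perp Tb$. It is *biorthogonality preserving* if the converse implication also holds.

An *M-seminorm* on $E$ is a seminorm $p$, not assumed continuous, such that
$$p(a+b)=\max\{p(a),p(b)\}\qquad\text{whenever }a\perp b.$$
If $T$ is an orthogonality preserver between JB\*-triples, then $x\mapsto\|Tx\|$ is an M-seminorm.

We regard a complex Hilbert space as a JB\*-triple with product $\{x,y,z\}=\frac12(\langle x,y\rangle z+\langle z,y\rangle x)$. It contains no two nonzero orthogonal elements, so every linear map on it preserves orthogonality.

### Previously known results

* Jarosz [16] and Jeang–Wong [17] described the orthogonality preservers between commutative C\*-algebras. Cabezas and Peralta [9] extended this to commutative JB\*-triples. They showed that the continuous functionals $\delta_s\circ T$ are weighted point evaluations with bounded weights, and that the discontinuous ones are supported on finitely many orbits. They deduced that bijective preservers are continuous and biorthogonality preserving.
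* Burgos, Garcés and Peralta proved that *bi*orthogonality preserving surjections are continuous between von Neumann algebras and between compact C\*-algebras [7]. They proved the same for weakly compact JB\*-triples and for atomic JBW\*-triples without infinite-dimensional rank-one summands [8]. The case of general C\*-algebras is recorded as open in the introduction of [13].
* Oikhberg, Peralta and Ramírez [19] proved that complete M-norms, and even complete semi-M-norms (see Section 8), are continuous on von Neumann algebras and on compact C\*-algebras. They left the case of general C\*-algebras open.
* *Bounded* preservers on C\*-algebras and JB\*-algebras are described in [5, 6]. Bounded bijective preservers between C\*-algebras are described in [13].

### New results

Let $r(b)\in E^{**}$ denote the range tripotent of $b\in E$. We call $e\in E$ a *local unit* for $b$, and write $b\prec e$, if $\|e\|\le1$ and $e-r(b)\perp b$. For a closed ideal $I$ put
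$$I_c=\{b\in E: b\prec e\text{ for some }e\in I\}.$$
This is a dense subset of $I$. Its span plays the role of the compactly supported functions. The *separating space* of a linear map $T:E\to F$ is
$$\mathfrak S(T)=\{y\in F: Tx_n\to y\text{ for some sequence }x_n\to0\}.$$

**Theorem A.** *Let $T:E\to F$ be an orthogonality preserver between arbitrary JB\*-triples. There is a closed ideal $I$ of $E$ with the following properties.*

1. *$E/I$ is isomorphic to a finite, possibly empty, $\ell_\infty$-sum of Hilbert spaces.*
2. *$T$ is bounded on the dense subspace $J=\operatorname{span}I_c$ of $I$, and $T(J)\perp\mathfrak S(T)$.*
3. *$T|_I=T_c+T_s$, where $T_c$ and $T_s$ are orthogonality preservers with mutually orthogonal ranges, $T_c$ is bounded, $T_s(J)=0$ and $T_s(I)\subseteq\mathfrak S(T)$.*

*If $E$ has a complete tripotent and no nonzero Hilbert space quotient, then $T$ is continuous. This applies to every unital C\*-algebra or JB\*-algebra without characters.*

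No injectivity or surjectivity is assumed in Theorem A. When $E$ is a JB\*-algebra, so is $I$, and $T_c$ is described by [6]. Hilbert spaces show that there is no such formula for $T_c$ in general.

**Theorem B.** *Let $p$ be a complete M-norm on a JB\*-triple $E$. Then $E$ is an orthogonal direct sum of closed ideals $E_0\oplus H_1\oplus\dots\oplus H_n$, with $n\ge0$, where the $H_i$ are infinite-dimensional Hilbert spaces and $p$ is equivalent to the original norm on $E_0$. Consequently, the following are equivalent.*

1. *$E$ has no infinite-dimensional Hilbert space as an orthogonal direct summand.*
2. *Every complete M-norm on $E$ is equivalent to the original norm.*
3. *Every injective orthogonality preserver with closed range from $E$ into a JB\*-triple is continuous.*
4. *Every biorthogonality preserving linear bijection $E\to E$ is continuous.*

A *positive weight* on $E$ is a bounded operator $W$ on $E$ with spectrum in $(0,\infty)$ such that $W\{x,y,z\}=\{Wx,y,z\}=\{x,Wy,z\}$ for all $x,y,z$.

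**Theorem C.** *Suppose that $E$ has no Hilbert space quotient of dimension at least $2$. Then the bijective orthogonality preservers from $E$ onto a JB\*-triple $F$ are exactly the maps $\Phi W$, where $\Phi:E\to F$ is a triple isomorphism and $W$ is a positive weight on $E$. In particular, they are continuous and biorthogonality preserving.*

Commutative JB\*-triples satisfy the hypothesis of Theorem C. So do all C\*-algebras and JB\*-algebras: a Hilbert space quotient is also a quotient of the unital bidual, so it has a unitary tripotent and is at most one-dimensional. Thus Theorems B and C settle the open C\*-algebra cases above for orthogonality preservers and for M-norms. Section 8 shows that the statement for semi-M-norms is false. We do not address the related conjecture of Araujo and Jarosz [1], which concerns the relation $ab=0$.

The general plan, a gliding hump argument followed by a splitting into continuous and singular parts, goes back to Bade and Curtis [2] and is used in [16, 9]. The new difficulty is to control Peirce-1 spaces. We do this with a rigidity property of $2\times2$ matrices and with the inverse function theorem applied to orbits of automorphisms.

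## 2. Preliminaries

Write $L(x,y)z=\{x,y,z\}$, $Q(x)y=\{x,y,x\}$ and $x^{[3]}=\{x,x,x\}$. The Jordan identity is
$$\{a,b,\{x,y,z\}\}=\{\{a,b,x\},y,z\}-\{x,\{b,a,y\},z\}+\{x,y,\{a,b,z\}\}.$$
We use the following standard facts. General references are [10, 18].

**(F1)** We have $\|\{x,y,z\}\|\le\|x\|\|y\|\|z\|$. Triple isomorphisms are the same as surjective linear isometries. Triple homomorphisms have closed range, and quotients by closed ideals are JB\*-triples. The operators $iL(x,x)$ and $L(x,y)-L(y,x)$ are derivations, so their exponentials are automorphisms. The bidual $M=E^{**}$ is a JBW\*-triple with separately weak\* continuous product.

**(F2)** A tripotent $u\in M$ has Peirce spaces $M_j(u)=\ker(L(u,u)-j/2)$, $j=0,1,2$, with contractive projections $P_j(u)$. They satisfy $\{M_i,M_j,M_k\}\subseteq M_{i-j+k}$, which is zero if $i-j+k\notin\{0,1,2\}$, and $M_2(u)\perp M_0(u)$. The Peirce projections of orthogonal tripotents commute. The space $M_2(u)$ is a JBW\*-algebra with unit $u$, product $x\circ y=\{x,u,y\}$ and involution $Q(u)$. A tripotent is *minimal* if its Peirce-2 space is one-dimensional, and *complete* if its Peirce-0 space is zero.

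**(F3)** The closed subtriple generated by $a$ is isomorphic to $C_0(\operatorname{Sp}a)$, where $\operatorname{Sp}a\subseteq(0,\|a\|]$ and $a$ corresponds to the function $t\mapsto t$. This defines $f(a)$ for continuous $f$ with $f(0)=0$. This calculus commutes with triple homomorphisms and with orthogonal sums.

Orthogonality is symmetric, and by [5]
$$a\perp b\iff\{a,b,b\}=0\iff b\in M_0(r(a))\iff r(a)\perp r(b).$$
If $a\perp b$, then $\|a+b\|=\max\{\|a\|,\|b\|\}$ and $r(a+b)=r(a)+r(b)$. We write $X^\perp$ for the set of elements of $E$ orthogonal to $X$. If $E=X\oplus Y$ with $X\perp Y$, then $X=Y^\perp$ and $Y=X^\perp$, and both are closed ideals.

**(F4)** The space $E(a):=E\cap M_2(r(a))$ is the norm closure of $Q(a)E$. It is a JB\*-subalgebra of $M_2(r(a))$ in which $a$ is positive [3, Proposition 2.1]. For a positive element of a JB\*-algebra, the range tripotent is the range projection, and the calculus in (F3) is the usual one.

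**(F5)** (Shirshov–Cohn theorem; see [14].) A JB\*-algebra, respectively JBW\*-algebra, generated by its unit and two self-adjoint elements is isomorphic to a norm closed, respectively weak\* closed, Jordan \*-algebra of operators on a Hilbert space.

**(F6)** Every weak\* closed ideal of $M$ is an orthogonal direct summand [15]. The weak\* closed ideal $C$ generated by a minimal tripotent of $M$ is a Cartan factor. The projections $\pi_C:M\to C$ onto these ideals together embed $E$ isometrically in their $\ell_\infty$-sum [12]. A Cartan factor with a complete minimal tripotent, that is, of rank one, is a Hilbert space. In any Cartan factor, every tripotent is a weak\* sum of orthogonal minimal tripotents, and finite positive combinations of orthogonal tripotents are norm dense.

Let $\mathcal K$ be the set of continuous functions $f:[0,\infty)\to[0,\infty)$ that vanish near $0$. Given $f\in\mathcal K$, there is $h\in\mathcal K$ with $h\le1$ and $h=1$ on $\operatorname{supp}f$. Then $f(a)\prec h(a)$ for every $a$. This construction can be iterated.

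For $b,e\in E$ put
$$V(b)=E\cap\ker P_0(r(b)),\qquad D_e=2L(e,e)-Q(e)^2.$$
Note that $E(b)\subseteq V(b)$, and that $\|D_e\|\le3$ if $\|e\|\le1$. The Peirce rules give
$$L(b,y)E\subseteq V(b)\quad(y\in E),\qquad D_eE\subseteq V(e).\tag{2.1}$$
Expanding $\{x,e,\{e,e,e\}\}$ by the Jordan identity gives
$$Q(e)^2=2L(e,e)^2-L(e^{[3]},e).\tag{2.2}$$

**Lemma 2.1.** *Let $e=u+e_0$, where $u\in M$ is a tripotent and $e_0\perp u$. Then $L(e,e)$ and $Q(e)^2$ preserve each $M_j(u)$, the operator $Q(e)^2$ is the identity on $M_2(u)$, and $(\mathrm{id}-D_e)M\subseteq M_0(u)$. In particular, $b\prec e$ implies $(\mathrm{id}-D_e)E\subseteq b^\perp$.*

*Proof.* We have $L(e,e)=L(u,u)+L(e_0,e_0)$. For $x$ in $M_2(u)$, $M_1(u)$ or $M_0(u)$, the element $Q(e)x$ equals $Q(u)x$, $2\{u,x,e_0\}$ or $Q(e_0)x$, respectively. This gives the first two assertions and shows that $D_e=\mathrm{id}$ on $M_2(u)$.

For $x\in M_1(u)$, expanding $0=\{x,u,\{u,e_0,e_0\}\}$ gives $\{u,\{u,x,e_0\},e_0\}=\frac12\{x,e_0,e_0\}$. Hence $Q(e)^2x=2L(e_0,e_0)x$, and $D_ex=x$. ∎

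For $a\perp d$ put $E(a,d)=E\cap M_1(r(a))\cap M_1(r(d))$. By the Peirce rules this space contains $\{a,E,d\}$. Since $Q(a+d)x=Q(a)x+2\{a,x,d\}+Q(d)x$, fact (F4) gives
$$E(a+d)=E(a)\oplus E(a,d)\oplus E(d).\tag{2.3}$$
The three projections are the Peirce projections of $r(a)$. Each summand is self-adjoint in the JB\*-algebra $E(a+d)$.

## 3. M-seminorms and 2×2 matrices

We say that $p$ is *bounded on* a subspace if $p\le K\|\cdot\|$ there for some $K$. For an M-seminorm and $a\perp b$ we have $p(a)\le p(a+b)=p(a-b)$. If $g$ is an automorphism, then $p\circ g$ is again an M-seminorm.

**Lemma 3.1.** *If $p$ is an M-seminorm on $E$ and $(y_n)$ is a bounded sequence of mutually orthogonal elements, then $\sup_np(y_n)<\infty$.*

*Proof.* Otherwise pass to a subsequence with $p(y_n)\ge4^n$. Then $y=\sum2^{-n}y_n$ satisfies $p(y)\ge2^{-n}p(y_n)\ge2^n$ for every $n$. ∎

**Lemma 3.2.** *Let $p$ be a seminorm on the real symmetric $2\times2$ matrices such that $p(X+Y)=\max\{p(X),p(Y)\}$ whenever $XY=0$. Then $p(P)=p(1)=p(2P-1)$ for every rank-one projection $P$.*

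*Proof.* Put $c=p(1)$. For every rank-one projection $P$ we have $c=\max\{p(P),p(1-P)\}=p(2P-1)$.

Suppose that $p(P_0)<c$ for one of them, so that $p(1-P_0)=c$. We may assume $P_0=\operatorname{diag}(1,0)$. Choose $\alpha>1$ with $\alpha p(P_0)<c$, and take the spectral decomposition
$$X_t=\begin{pmatrix}\alpha&t\\t&1\end{pmatrix}=\lambda_tP_t+\mu_t(1-P_t),\qquad\lambda_t>\mu_t.$$
As $t\to0$ we have $\lambda_t\to\alpha$ and $P_t\to P_0$. Also $0<\mu_t<1$ for small $t\ne0$. Seminorms on finite-dimensional spaces are continuous, so $p(X_t)<c$ for small $t\neq0$. But $X_0=\frac12(X_t+X_{-t})$ and $p(X_0)\ge p(1-P_0)=c$, a contradiction. ∎

We now find copies of such matrices in $E$. Let $a\perp d$. Work in the JBW\*-algebra $M_2(r(a)+r(d))$, where $q=r(a)$ is a projection. Write $U_xy=2x\circ(x\circ y)-x^2\circ y$.

Fix a self-adjoint $z\in E(a,d)$, and put
$$\sigma=\operatorname{sgn}(z),\qquad z_1=U_q|z|\in E(a),\qquad z_2=U_{1-q}|z|\in E(d).$$
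By (F5) we may compute with $q$ and $z$ as operators. Then $qz=z(1-q)$. Hence $|z|$ commutes with $q$, and $q\sigma=\sigma(1-q)$. It follows that
$$|z|=z_1+z_2,\quad U_\sigma z_1=z_2,\quad2\sigma\circ z_1=z,\quad\|z_1\|=\|z\|,\quad z^{[3]}=2\{z,z_1,z_1\}.\tag{3.1}$$
The map $U_\sigma$ is an automorphism of the JBW\*-algebra $M_2(\sigma^2)$ that interchanges $z_1$ and $z_2$.

**Lemma 3.3.** *In this setting, $\sigma\circ k$ and $U_\sigma k$ lie in $E$ for all $k\in E(z_1)$. For every M-seminorm $p$ on $E$, the following hold.*

1. *$p(m)=p(U_\sigma m)=p(2\sigma\circ m)$ for every positive $m\in E(z_1)$.*
2. *$p$ is bounded on $E(f(z_1))$ for every $f\in\mathcal K$.*
3. *If $p$ is bounded on $E(a)$, then it is bounded on $E(a,d)$.*

*Proof.* By (F4), the union of the spaces $E(f(z_1))$, $f\in\mathcal K$, is dense in $E(z_1)$. So for the first assertion we may take $k\in E(f(z_1))$. Choose $h\in\mathcal K$ with $h\le1$ and $h=1$ on $\operatorname{supp}f$. The element $w=\sigma\circ h(|z|)$ is an odd continuous function of $z$, so it lies in $E(a+d)$. If $P$ is the range projection of $f(|z|)$, then $k\in M_2(P)$ and $\sigma-w\in M_0(P)$. Thus $\sigma\circ k=w\circ k$ and $U_\sigma k=U_wk$ lie in $E$.

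(1) Let $m\in E(z_1)$ be positive. Then $m\perp U_\sigma m$. By (F5), we may represent the JB\*-algebra generated by $m$ and $\sigma$ so that $\sigma$ is a self-adjoint unitary. Then $m\sigma m=0$, and therefore
$$(f_{ij})\longmapsto f_{11}(m)+f_{12}(m)\sigma+\sigma f_{21}(m)+\sigma f_{22}(m)\sigma$$
is a \*-homomorphism on the $2\times2$ matrices over $C_0((0,\|m\|])$. Its restriction to the matrices with $f_{12}=f_{21}$ is a triple homomorphism into $E$, namely
$$\theta_m(f_{ij})=f_{11}(m)+2\sigma\circ f_{12}(m)+U_\sigma f_{22}(m).$$
Apply Lemma 3.2 to the seminorm $X\mapsto p(\theta_m(t\mapsto tX))$.

(2) With $h$ as above, put $c=h(z_1)$. Let $k\in E(f(z_1))$ be a positive contraction, and put $m=c+k$. On $[0,2]$ define
$$\gamma(t)=\min(t,1),\qquad\kappa(t)=(t-1)_+,\qquad v=\kappa+i\sqrt{1-\kappa^2}.$$
With $r=r(f(z_1))$, the element $m$ is the orthogonal sum of $r+k$ and the positive contraction $c-r$. Hence $\gamma(m)=c$ and $\kappa(m)=k$.

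Since $|v|=1$, the matrix functions
$$X_\pm=\frac\gamma2\begin{pmatrix}v&\pm1\\\pm1&\bar v\end{pmatrix}$$
satisfy $X_+X_-^*=X_-^*X_+=0$. Consequently
$$p(\theta_m(X_++X_-))=p(\theta_m(X_+-X_-))=p(2\sigma\circ c)=p(c).$$
The matrix $X_++X_-$ is diagonal, so $p((\gamma v)(m))\le p(c)$. The same argument applies with $\bar v$ in place of $v$. As $\frac12(\gamma v+\gamma\bar v)=\kappa$, we obtain $p(k)\le p(c)$. The element $c$ does not depend on $k$, so $p\le4p(c)\|\cdot\|$ on $E(f(z_1))$.

(3) By (1) and (3.1), $p(z)=p(z_1)$, where $z_1\in E(a)$ and $\|z_1\|=\|z\|$. This holds for every self-adjoint $z\in E(a,d)$. Split a general element into its real and imaginary parts. ∎

## 4. The continuity ideal

Fix an M-seminorm $p$ on $E$. Call $b\in E$ *tame* if $p$ is bounded on $V(b)$, and define
$$I=\{a\in E:f(a)\text{ is tame for every }f\in\mathcal K\}.$$

**Theorem 4.1.** *The set $I$ is a closed ideal, and $E/I$ is a finite $\ell_\infty$-sum of Hilbert spaces.*

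The proof occupies this section. Its main tool is the following criterion, in which $d=d'=0$ is allowed.

**Lemma 4.2.** *Let $b\prec e\prec e'$, $d\prec d'$ and $e'\perp d'$. Suppose there are $K,\eta>0$ such that*
$$p(gk)\le K\|k\|\qquad(k\in E(e'))$$
*for every automorphism $g$ of $E$ that fixes $E(d)$ pointwise and satisfies $\|g-\mathrm{id}\|<\eta$. Then $b$ is tame.*

*Proof.* The tripotents $u_1=r(b)$, $u_2=r(e)-r(b)$ and $u_3=r(d)$ are mutually orthogonal. Put
$$\widetilde N=M_1(u_1)\cap M_0(u_2)\cap M_0(u_3),\qquad N=E\cap\widetilde N.$$

*Step 1: $p$ is bounded on $N$.* For $x\in N$ consider the derivation $\delta_x=L(x,e)-L(e,x)$. It acts on $M$ and leaves $E$ invariant. It vanishes on $E(d)$, because $x$ and $e$ are orthogonal to $E(d)$.

The element $e-u_1\in M_2(u_2)$ is orthogonal to both $x$ and $u_1$. Therefore
$$\delta_x=L(x,u_1)-L(u_1,x),\qquad\delta_xe=\delta_xu_1=x/2.$$
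It follows that $\delta_x$ preserves the subtriple $M_0(u_2)\cap M_0(u_3)$. By the Peirce rules it maps $M_1(u_1)$ into $M_0(u_1)+M_2(u_1)$, and it maps the latter space into $M_1(u_1)$. Hence every odd power of $\delta_x$ sends $e$ into $N$.

Thus
$$\Theta(x)=\tfrac12\big(\exp(\delta_x)e-\exp(-\delta_x)e\big)$$
defines a real-analytic map of the Banach space $N$ into itself, with $\Theta(0)=0$ and $\Theta'(0)=\frac12\mathrm{id}$. For small $x$, the hypothesis applies to $\exp(\pm\delta_x)$ and gives $p(\Theta(x))\le K$. By the inverse function theorem, these elements $\Theta(x)$ cover a neighbourhood of $0$ in $N$. So $p$ is bounded on $N$.

*Step 2: $p$ is bounded on $V(b)$.* Put $c=e'+d'$. Then $\|c\|\le1$, and $c-(u_1+u_2+u_3)$ is orthogonal to every $u_i$. By Lemma 2.1, $Q(c)^2$ preserves the Peirce spaces of each $u_i$ and is the identity on $M_2(u_1+u_2+u_3)$.

The joint Peirce decomposition gives $V(b)\subseteq M_2(u_1+u_2+u_3)+\widetilde N$. So for $y\in V(b)$,
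$$y-Q(c)^2y\in N,\qquad Q(c)^2y\in E(c)\cap V(b).$$
Decompose $Q(c)^2y$ according to (2.3). Its $E(d')$-component is zero, since $P_2(r(d'))=P_2(r(d'))P_0(u_1)$. Thus $y$ is a sum of elements of $N$, $E(e')$ and $E(e',d')$, each of norm at most $2\|y\|$.

The seminorm $p$ is bounded on $N$ by Step 1, on $E(e')$ by the hypothesis with $g=\mathrm{id}$, and on $E(e',d')$ by Lemma 3.3(3). ∎

Let $\mathcal D$ be the set of bounded linear operators $D$ on $E$ such that $p\circ D$ is bounded on $E$. It is a right ideal of $B(E)$, and so is its norm closure $\overline{\mathcal D}$. By (2.1), if $c$ is tame, then $D_c\in\mathcal D$ and $L(c,y)\in\mathcal D$ for all $y\in E$.

**Lemma 4.3.** *Let $a\in E$. Suppose that for every $h\in\mathcal K$ there is $D\in\mathcal D$ with*
$$\operatorname{dist}(x-Dx,\,h(a)^\perp)\le\tfrac14\|x\|\qquad(x\in E).$$
*Then $a\in I$.*

*Proof.* Given $f\in\mathcal K$, choose $f(a)\prec e\prec e'=h(a)$ with $h\in\mathcal K$. Take the operator $D$ belonging to $h$, and let $p\circ D\le K\|\cdot\|$.

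For each $x\in E$ there is $z\perp e'$ with $\|x-Dx-z\|\le\|x\|/3$. In particular $\|z\|\le(2+\|D\|)\|x\|$. Let $g$ be an automorphism with $\|g-\mathrm{id}\|<(12+6\|D\|)^{-1}$. Then $\|x-Dx-gz\|\le\|x\|/2$.

Apply this repeatedly to the remainder and sum the resulting geometric series. Since $g(e'^\perp)$ is a closed subspace, every $x\in E$ can be written as
$$x=Dy+z',\qquad\|y\|\le2\|x\|,\quad z'\in g(e'^\perp).$$
If $x=gk$ with $k\in E(e')$, then $x\perp z'$, and so
$$p(gk)\le p(x-z')=p(Dy)\le2K\|k\|.$$
Lemma 4.2, with $d=d'=0$, shows that $f(a)$ is tame. ∎

**Proposition 4.4.** *The set $I$ is a closed ideal. Moreover, $gI=I$ for every automorphism $g$ with $\|g-\mathrm{id}\|\le1/16$.*

*Proof.* Let $g$ be such an automorphism, and let $a\in I$ and $h\in\mathcal K$. By the definition of $I$, the element $h(a)$ has a tame local unit $e$. Then $D_e\in\mathcal D$. For $x\in E$, the element $z=x-D_ex$ is orthogonal to $h(a)$ and has norm at most $4\|x\|$. Hence $gz\perp h(ga)$ and $\|z-gz\|\le\|x\|/4$. Lemma 4.3 gives $ga\in I$. Since $\|g^{-1}-\mathrm{id}\|=\|g-\mathrm{id}\|$, we get $gI=I$.

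Let $I'$ be the closed linear span of $I$. It is invariant under $\exp(itL(x,x))$ for small real $t$, hence under $L(x,x)$. Polarization gives $\{E,E,I'\}\subseteq I'$. In particular $I'$ is a closed subtriple, so each of its elements has the form $c^{[3]}$ with $c\in I'$. The identity
$$\{x,c^{[3]},y\}=\{\{c,c,x\},c,y\}+\{x,c,\{c,c,y\}\}-\{c,c,\{x,c,y\}\}$$
now shows that $\{E,I',E\}\subseteq I'$. So $I'$ is a closed ideal.

It remains to prove $I'\subseteq I$. Every element of $I$ is a norm limit of tame elements. Therefore $L(c,y)\in\overline{\mathcal D}$ for all $c\in I'$ and $y\in E$. Let $a\in I'$ and $h\in\mathcal K$, and choose a local unit $e\in I'$ for $h(a)$. By (2.2), $D_e\in\overline{\mathcal D}$. Choose $D\in\mathcal D$ with $\|D-D_e\|\le1/4$. By Lemma 2.1, $D$ satisfies the inequality in Lemma 4.3. Hence $a\in I$. ∎

**Proposition 4.5.** *If $a\perp d$ in $E$, then $E(a,d)\subseteq I$. In particular, $\{a,E,d\}\subseteq I$.*

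*Proof.* It suffices to treat a self-adjoint $z\in E(a,d)$. Use the notation of (3.1). Given $f\in\mathcal K$, choose $h_1,h_2,h_3\in\mathcal K$ such that
$$f(z_1)\prec h_1(z_1)\prec h_2(z_1),\qquad h_2(z_2)\prec h_3(z_2).$$
Note that $h_2(z_1)\perp h_3(z_2)$.

Let $g$ be an automorphism that fixes $E(h_2(z_2))$ pointwise. If $k\in E(h_2(z_1))$ is positive, then $U_\sigma k\in E(h_2(z_2))$. Applying Lemma 3.3(1) to $p\circ g$ and then to $p$ gives
$$p(gk)=p(gU_\sigma k)=p(U_\sigma k)=p(k).$$
Together with Lemma 3.3(2), this bounds $p\circ g$ on $E(h_2(z_1))$ by a constant independent of $g$. By Lemma 4.2, $f(z_1)$ is tame.

Thus $z_1\in I$. Since $I$ is a closed ideal, $z^{[3]}=2\{z,z_1,z_1\}\in I$, and hence $z\in I$. ∎

**Proposition 4.6.** *Every element of $E/I$ has finite spectrum.*

*Proof.* Suppose that $\operatorname{Sp}(a+I)$ is infinite. Choose pairwise disjoint open intervals $\Omega_n\subseteq(0,\infty)$ and points $t_n\in\Omega_n\cap\operatorname{Sp}(a+I)$. Choose $\varphi_n,\psi_n\in\mathcal K$ with compact support in $\Omega_n$ such that $\varphi_n(t_n)>0$, $\psi_n\le1$, and $\psi_n=1$ on $\operatorname{supp}\varphi_n$. Put
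$$a_n=\varphi_n(a),\qquad d_n=\sum_{m<n}a_m,\qquad d_n'=\sum_{m<n}\psi_m(a).$$
Then $a_n\notin I$, $d_n\prec d_n'$ and $a_n\perp d_n'$.

We construct contractions $k_n\in E(a_n)$ and automorphisms $g_n$ such that
$$\|g_n-\mathrm{id}\|<1/16,\qquad g_n|_{E(d_n)}=\mathrm{id},\qquad p(g_1\cdots g_nk_n)>n.$$
Suppose this has been done up to $n-1$, and put $G=g_1\cdots g_{n-1}$. By Proposition 4.4, $Ga_n\notin I$. So for some $f\in\mathcal K$, the element $f(a_n)$ is not tame for the M-seminorm $p\circ G$. Choose $f(a_n)\prec e\prec e'$, where $e$ and $e'$ are functions of $a_n$. Then $E(e')\subseteq E(a_n)$ and $e'\perp d_n'$. The hypothesis of Lemma 4.2 must therefore fail for $p\circ G$, with $d=d_n$, $d'=d'_n$, $K=n$ and $\eta=1/16$. This provides $g_n$ and $k_n$.

Put $y_n=g_1\cdots g_nk_n$. For $j>m$, the automorphism $g_j$ fixes $k_m$. So for $m<n$ we have $y_m=g_1\cdots g_nk_m\perp y_n$. The $y_n$ are thus mutually orthogonal contractions with $p(y_n)>n$. This contradicts Lemma 3.1. ∎

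*Proof of Theorem 4.1.* Put $Z=E/I$, and write $Z_j(u)$ for Peirce spaces in $Z$. By Proposition 4.6, every closed subtriple of $Z$ is spanned by its tripotents. Also, $Z$ contains no infinite orthogonal sequence $(u_n)$ of nonzero tripotents, since $\sum2^{-n}u_n$ would have infinite spectrum.

Let $u\perp v$ be tripotents in $Z$, and lift $u+2v$ to $x\in E$. Choose $f,h\in\mathcal K$ with disjoint supports and $f(1)=h(2)=1$. Then $f(x)$ and $h(x)$ are orthogonal lifts of $u$ and $v$. Proposition 4.5 gives $\{u,Z,v\}=0$. Hence $\{u,Z,Z_0(u)\}=0$ for every tripotent $u\in Z$.

Now take $x\in Z_0(u)$ and $y\in Z_1(u)$. Then $\{x,y,u\}=0=\{y,x,u\}$ and $\{x,y,y\}\in Z_0(u)$. The Jordan identity gives
$$\tfrac12\{x,y,y\}=\{x,y,\{u,u,y\}\}=\{u,u,\{x,y,y\}\}=0.$$
So $x\perp y$. By (F3),
$$Z=\big(Z_2(u)+Z_1(u)\big)\oplus Z_0(u)\tag{4.1}$$
is an orthogonal sum of closed ideals.

If a nonzero tripotent $u$ is not minimal, then $Z_2(u)$ contains a positive invertible nonscalar element. Its spectrum is finite, so $u$ splits into two nonzero orthogonal tripotents. Since there is no infinite orthogonal sequence of nonzero tripotents, every nonzero closed ideal of $Z$ contains a minimal tripotent.

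Let $u$ be minimal, and let $H$ be the first summand in (4.1). Then $u$ is minimal and complete in $H$, and hence in $H^{**}$. By (F6), $H^{**}$ is a Hilbert space, and so $H=H^{**}$. Repeat the argument in $Z_0(u)$. The minimal tripotents chosen are mutually orthogonal, so the process ends after finitely many steps. ∎

We record the consequence that will be used below.

**Lemma 4.7.** *If $b\in I_c$ and $\|x_n\|\to0$, then there are $z_n\in b^\perp$ with $p(x_n-z_n)\to0$.*

*Proof.* Let $b\prec e\in I$, and choose $h\in\mathcal K$ with $h\le1$ and $h(1)=1$. Then $e'=h(e)=r(b)+h(e-r(b))$ is a tame local unit for $b$. So $D_{e'}\in\mathcal D$, and by Lemma 2.1 we may take $z_n=x_n-D_{e'}x_n$. ∎

## 5. Proof of Theorem A

Let $I$ be the ideal of Section 4 for $p(x)=\|Tx\|$. Assertion (1) is Theorem 4.1.

Write $\mathfrak S=\mathfrak S(T)$. By a standard consequence of the closed graph theorem [20, §1], $\mathfrak S$ is a closed subspace and the induced map $E\to F/\mathfrak S$ is bounded. Let $K$ be its norm.

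Let $b\in I_c$. By Lemma 4.7, $\mathfrak S$ lies in the closure of $T(b^\perp)$, so $\mathfrak S\perp Tb$. Thus $T(J)\perp\mathfrak S$. For $x\in J$ it follows that
$$\|Tx\|=\operatorname{dist}(Tx,\mathfrak S)\le K\|x\|.$$
This proves (2).

Let $T_c:I\to F$ be the bounded extension of $T|_J$, and put $T_s=T|_I-T_c$. Then $T_c(I)\perp\mathfrak S$. If $x_n\in J$ and $x_n\to x$, then $T_sx=\lim T(x-x_n)\in\mathfrak S$.

Let $a\perp b$ in $I$, and put $f_n(t)=(t-1/n)_+$. The elements $f_n(a),f_n(b)\in I_c$ are orthogonal and converge to $a$ and $b$. Hence $T_ca\perp T_cb$. Since the ranges of $T_c$ and $T_s$ are orthogonal,
$$0=L(Ta,Tb)=L(T_ca,T_cb)+L(T_sa,T_sb).$$
So $T_sa\perp T_sb$ as well. This proves (3).

If $E$ has no nonzero Hilbert space quotient, then $I=E$. Every tripotent $u\in E$ is then tame, and $V(u)=E$ if $u$ is complete. So $T$ is bounded. Finally, a nonzero Hilbert space quotient of a unital JB\*-algebra is one-dimensional, and therefore yields a character. ∎

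**Remark.** Take $E=C_0^{\mathbb T}(L_1)$ and $F=C_0^{\mathbb T}(L_2)$, as in [9]. By (1), $I$ consists of the functions vanishing on a finite union $O$ of orbits. By a partition of unity, $J$ contains all functions with compact support in $L_1\setminus O$.

The functional $\delta_s\circ T$ is continuous exactly when $\delta_s$ annihilates $\mathfrak S$, and then its norm is at most $K$. The remaining points $s$ form an open set. For those points, (2) gives $\delta_s\circ T|_J=0$, so $\delta_s\circ T$ is supported in $O\cup\{0\}$. These are the boundedness, openness and finiteness assertions of [9, Theorem 1.1].

## 6. Proof of Theorem B

Let $p$ be a complete M-norm, and let $I$ be its ideal from Section 4. Consider the subspace
$$S=\{s\in E:\ p(x_n-s)\to0\text{ for some sequence with }\|x_n\|\to0\}.$$
If $b\in I_c$, then by Lemma 4.7 every $s\in S$ is a $p$-limit of elements of $b^\perp$. Hence
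$$p(b)\le p(b+s+z)\qquad(b\in I_c,\ s\in S,\ z\in b^\perp).\tag{6.1}$$

**Claim: $S\perp I$.** Suppose that $s\in S$ has norm one and is not orthogonal to $I$. We first find an element $a\in E$, a bounded open interval $\Omega$ with $\overline\Omega\subseteq(0,\infty)$ that meets $\operatorname{Sp}a$, a number $\alpha>0$, and a continuous function $\phi:\Omega\to[\alpha,1]$, such that:

* (i) $h_0(a)\in I$ for some $h_0\in\mathcal K$ with $h_0\le1$ and $h_0=1$ on $\Omega$;
* (ii) $s-(h\phi)(a)\perp f(a)$ whenever $f,h\in C_c(\Omega)$ are nonnegative and $h=1$ on $\operatorname{supp}f$.

*Case 1: $\operatorname{Sp}s$ is infinite.* The set $\operatorname{Sp}(s+I)$ is finite. Choose $\Omega$ meeting $\operatorname{Sp}s$, with closure disjoint from $\operatorname{Sp}(s+I)\cup\{0\}$. Take $a=s$ and $\phi(t)=\min(t,1)$, and choose $h_0$ vanishing on $\operatorname{Sp}(s+I)$.

*Case 2: $\operatorname{Sp}s$ is finite.* Then $s=\lambda u+s'$, where $0<\lambda\le1$, $s'\perp u$, and $u\in E$ is a tripotent not orthogonal to $I$.

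We have $I\cap E(u)\ne0$. Indeed, suppose not, and let $x\in I$. Then $P_2(u)x=0$. The element $y=P_1(u)x\in I$ satisfies $\{u,y,y\}\in I\cap E(u)=0$, so $y\perp u$ and hence $y=0$. This would give $I\perp u$.

Let $a$ be a nonzero positive element of the JB\*-subalgebra $I\cap E(u)$ of $E(u)$. Take any admissible interval $\Omega$ meeting $\operatorname{Sp}a$, and let $\phi=\lambda$. Then (i) is clear, and (ii) follows from $s-\lambda h(a)=\lambda(u-h(a))+s'$.

In either case put
$$\mu=\sup\{p(f(a)):f\in C_c(\Omega),\ -1\le f\le1\}.$$
We have $\mu>0$, because $p$ is a norm and $\Omega$ meets $\operatorname{Sp}a$. Choose $h_1\in\mathcal K$ with $h_1(1)=1$. By (i), the element $h_1(h_0(a))$ is tame. All the elements $f(a)$ above lie in $E(h_1(h_0(a)))$, so $\mu<\infty$.

Let $f\in C_c(\Omega)$ with $0\le f\le1$. Then $f(a)\prec h_0(a)$, so $f(a)\in I_c$. Choose $h\in C_c(\Omega)$ with $0\le h\le1$ and $h=1$ on $\operatorname{supp}f$. We have $-\frac12\le f-\frac12h\phi\le1-\frac\alpha2$. By (6.1) and (ii),
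$$p(f(a))\le p\Big(f(a)-\tfrac12s+\tfrac12\big(s-(h\phi)(a)\big)\Big)=p\big((f-\tfrac12h\phi)(a)\big)\le\big(1-\tfrac\alpha2\big)\mu.$$
The same bound holds when $-1\le f\le1$, since $f_+(a)\perp f_-(a)$. Therefore $\mu\le(1-\alpha/2)\mu$, which is impossible. The claim is proved.

By (F6), $I^\perp$ is a closed ideal: it is the intersection of $E$ with the ideal of $M$ complementary to $I^{**}$. The quotient map embeds $I^\perp$ as a closed ideal of $E/I$. Hilbert spaces are simple triples, so $I^\perp$ is a finite orthogonal sum of Hilbert spaces.

Being reflexive, $I^\perp$ is a weak\* closed ideal of $M$. It is therefore an orthogonal direct summand of $M$, and hence of $E$. Write $E=I^\perp\oplus E'$.

The projection onto $I^\perp$ is $p$-contractive, so its kernel $E'$ is $p$-complete. By the claim, $S\cap E'=0$. Thus the identity map $(E',\|\cdot\|)\to(E',p)$ has closed graph. By the closed graph and open mapping theorems, the two norms are equivalent on $E'$. Adding the finite-dimensional summands of $I^\perp$ to $E'$ gives the required ideal $E_0$.

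This also proves (1)⇒(2). For (2)⇒(3), note that $\|T\cdot\|$ is a complete M-norm when $T$ is an injective preserver with closed range. The implication (3)⇒(4) is trivial.

Finally, suppose that $E=H\oplus E'$ is an orthogonal sum with $H$ an infinite-dimensional Hilbert space. Let $R$ be a discontinuous linear bijection of $H$. Two elements of $H$ are orthogonal exactly when one of them is zero. So $R\oplus\mathrm{id}$ is a discontinuous biorthogonality preserving bijection. This proves (4)⇒(1). ∎

## 7. Proof of Theorem C

We need two more published facts.

**(F7)** If $u$ is a minimal tripotent of $M=E^{**}$, then $E\cap M_0(u)$ is weak\* dense in $M_0(u)$. Indeed, minimal tripotents are compact [4, Theorem 3.4], and compact tripotents have this density property [11, Theorem 2.6].

**(F8)** Any two minimal tripotents of a Cartan factor $C$ of rank at least $2$ lie in a subtriple $Y$ spanned by a quadrangle or a trangle [21, Lemma 3.10]. Thus $Y$ is isomorphic to the triple of all complex $2\times2$ matrices or to that of the symmetric ones.

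In (F8), every minimal tripotent of $Y$ is minimal in $C$. This is because the inner automorphisms of $Y$ act transitively on its minimal tripotents and extend to $C$.

If $W$ is a positive weight, then $L(Wa,Wb)=W^2L(a,b)$. So every map $\Phi W$ is a continuous biorthogonality preserving bijection.

Conversely, let $T:E\to F$ be a bijective orthogonality preserver. By Theorem B, $T$ is a Banach space isomorphism. We also write $T$ for its weak\* continuous extension $T^{**}:M\to F^{**}$.

*Step 1: if $u\in M$ is a minimal tripotent, then $Tu\perp T(M_0(u))$.* Let $y\in E\cap M_0(u)$, and let $b=f(y)\prec e=h(y)$ with $f,h\in\mathcal K$. Since $e\perp u$, we have $u=(\mathrm{id}-D_e)u$. By Goldstine's theorem and Lemma 2.1, $u$ lies in the weak\* closure of $b^\perp$. Separate weak\* continuity gives $Tu\perp Tb$. Letting $f(y)\to y$ gives $Tu\perp Ty$. Now apply (F7).

Fix a Cartan factor $C$ as in (F6), and write $M=C\oplus C'$ orthogonally. The minimal tripotents of $C$ span a weak\* dense subspace of $C$, so Step 1 gives $T(C)\perp T(C')$. Since $F^{**}=T(C)\oplus T(C')$, both summands are closed ideals of $F^{**}$.

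*Step 2: $p(u):=\|Tu\|$ has the same value $w_C$ at all minimal tripotents $u$ of $C$.* Suppose first that $C$ has rank one. The subspace $\pi_C(E)$ is closed and weak\* dense in the Hilbert space $C$, so it equals $C$. By hypothesis $\dim C=1$, and there is nothing to prove.

Otherwise, work in a subtriple $Y$ given by (F8). Two nonzero orthogonal elements of $Y$ are multiples of minimal tripotents. By Step 1, $p$ is therefore an M-seminorm on $Y$.

The minimal tripotents of $Y$ are the matrices $\xi\eta^t$ with unit vectors $\xi,\eta\in\mathbb C^2$, where $\eta=\xi$ in the symmetric case. Consider two of them, $\xi\eta^t$ and $\xi'\eta'^t$, and suppose that $|\langle\xi,\xi'\rangle|=|\langle\eta,\eta'\rangle|$. After multiplying $\xi'$ and $\eta'$ by unimodular scalars, there are real unit vectors $\zeta,\zeta'$ and unitaries $A,B$ with
$$A\zeta=\xi,\quad A\zeta'=\xi',\quad B\zeta=\eta,\quad B\zeta'=\eta'.$$
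In the symmetric case we take $B=A$. Lemma 3.2, applied to $X\mapsto p(AXB^t)$, gives $p(\xi\eta^t)=p(\xi'\eta'^t)$. This settles the symmetric case.

For two arbitrary minimal tripotents in the full matrix case, choose a unit vector $\xi''$ whose inner products with $\xi$ and $\xi'$ both have modulus $2^{-1/2}$. (In coordinates where $\xi$ and $\xi'$ are real up to phases, take $\xi''=2^{-1/2}(1,i)$.) Choose $\eta''$ in the same way, and compare both tripotents with $\xi''\eta''^t$.

*Step 3: $w_C^{-1}T|_C$ is a triple isomorphism onto $T(C)$.* Let $x\in C$ be a nonzero finite positive combination of orthogonal tripotents. By (F6), $x$ is a weak\* limit of finite combinations of orthogonal minimal tripotents, with coefficients in $[0,\|x\|]$. Steps 1 and 2 give $\|Tx\|\le w_C\|x\|$.

We can also write $x=\|x\|u+y$, with $u$ minimal and $y\perp u$. So Step 1 gives $\|Tx\|\ge w_C\|x\|$. By density, $w_C^{-1}T|_C$ is an isometry onto the JB\*-triple $T(C)$, and (F1) applies.

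*Step 4: construction of the weight.* By Step 3, for all $x,y,z\in E$ and all $C$,
$$\pi_CT^{-1}\{Tx,Ty,Tz\}=w_C^2\,\pi_C\{x,y,z\}.\tag{7.1}$$
Identify $E$ with its isometric image in the $\ell_\infty$-sum of the factors $C$. Every element of $E$ is a cube, so (7.1) shows that multiplication by $(w_C^2)_C$ leaves $E$ invariant.

All the numbers $w_C$ lie in the interval $\Delta=[\|T^{-1}\|^{-1},\|T\|]$. Polynomials in $t^2$ are dense in $C(\Delta)$. Hence multiplication by $(f(w_C))_C$ leaves $E$ invariant for every $f\in C(\Delta)$. In particular, multiplication by $(w_C)_C$ is a positive weight $W$ on $E$, with spectrum in $\Delta$.

Equation (7.1) now reads $\{Tx,Ty,Tz\}=TW^2\{x,y,z\}$. So the bijection $\Phi=TW^{-1}$ satisfies
$$\{\Phi x,\Phi y,\Phi z\}=TW^2W^{-3}\{x,y,z\}=\Phi\{x,y,z\}.$$
Thus $\Phi$ is a triple isomorphism and $T=\Phi W$. ∎

## 8. Semi-M-norms

Following [19], call a norm $p$ a *semi-M-norm* if $p(a+b)\ge\max\{p(a),p(b)\}$ whenever $a\perp b$. Theorem B does not extend to such norms.

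**Proposition 8.1.** *There is a discontinuous complete semi-M-norm on $C[0,1]$.*

*Proof.* We use a discontinuous disjointness preserving functional, of the kind known from [16]. Fix a free ultrafilter on $\mathbb N$. Let $P$ be the prime ideal of functions $f$ for which $\{n:f(1/n)=0\}$ belongs to the ultrafilter.

The functions $1$ and $t$ are linearly independent modulo $P$. Choose a linear functional $\lambda$ that vanishes on $P$ and satisfies $\lambda(1)=\lambda(t)=1$. It is discontinuous, because $(t-1/n)_+\in P$ and $(t-1/n)_+\to t$. Since $P$ is prime, $fg=0$ implies $\lambda(f)\lambda(g)=0$. Define
$$p(f)=\operatorname{diam}f([0,1])+|\lambda(f)|.$$

The first term is equivalent to the quotient norm of $C[0,1]/\mathbb C1$. The map $f\mapsto(f+\mathbb C1,\lambda(f))$ is a linear bijection onto $(C[0,1]/\mathbb C1)\oplus\mathbb C$. So $p$ is a complete norm, and it is discontinuous.

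Let $fg=0$ with $f,g\ne0$. Since $[0,1]$ is connected, $f+g$ vanishes somewhere. Its range therefore contains the ranges of both $f$ and $g$. Also $|\lambda(f+g)|=\max\{|\lambda(f)|,|\lambda(g)|\}$. Hence $p(f+g)\ge\max\{p(f),p(g)\}$. ∎

The functional $\lambda$ is itself a discontinuous orthogonality preserver onto $\mathbb C$. So the absence of characters cannot be dropped from the last assertion of Theorem A, and injectivity cannot be dropped from Theorem B(3). The injective preserver $f\mapsto(f,\lambda(f))$ into $C[0,1]\oplus_\infty\mathbb C$ shows that the closed range condition cannot be dropped either.
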